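\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{Sharp conditions for convergence of the path integral series for the wave equation in continuous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solution of the one-dimensional wave equation can be expanded in a series whose $n$th term collects the paths with $n$ reflections. George, Ketcheson and LeVeque proved convergence at finite times for $C^1$ coefficients. We show that the terms make sense for every continuous impedance, but that the series can diverge, even for smooth data and an impedance that is H\"older continuous of every order below one. Among spaces of media defined by the sizes of dyadic second differences, we find the largest in which the series converges. For finite-energy data it contains the Zygmund class, and for smooth data it contains the log-Lipschitz class. We also prove that, in any continuous medium, convergence for smooth data forces the Fourier transform of the reflection coefficient to grow at most logarithmically, and that this bound is optimal. For the finite-energy class, an explicit reweighting of the terms converges uniformly in time, whatever the impedance contrast.
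\end{abstract}

\section{Introduction and physical setting}

We study the Cauchy problem for the equations of linear acoustics,
\begin{equation}\label{acoustics}
p_t+K(x)u_x=0,\qquad u_t+\rho(x)^{-1}p_x=0,
\end{equation}
with pressure $p$, velocity $u$, sound speed $c=\sqrt{K/\rho}$ and impedance $Z=\sqrt{K\rho}$. The coefficients are measurable, bounded above and away from zero, and constant on each side of an interval $[0,x_+]$. The impedance is continuous. A right-going wave, initially confined to $x<0$, is scattered by the interval.

George, Ketcheson and LeVeque \cite{GKL} write the solution as a sum of integrals over paths, grouped by their number of reflections. Their main theorem says that this series converges to the solution at each finite time if the coefficients are $C^1$. It is natural to hope that continuity of $Z$ is enough. We disprove this, and find the regularity that is needed for three kinds of data:
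\begin{center}
\begin{tabular}{lll}
data & condition on $\log Z$ & optimality\\ \hline
bounded & bounded variation (Theorem \ref{thm:bv}) & necessary in each medium\\
finite energy & class $\cE$ (Theorem \ref{thm:main}) & largest solid space (Theorem \ref{thm:max})\\
smooth & class $\cS$ (Theorem \ref{thm:main}) & largest solid space (Theorem \ref{thm:max})
\end{tabular}
\end{center}
The classes and the word ``solid'' are defined in Section \ref{sec:rough}. Both classes contain nowhere differentiable functions. Theorem \ref{thm:nec} gives a necessary condition that applies to every continuous medium, and Theorem \ref{thm:long} removes the restriction to finite times.

For time-harmonic waves the series is due to Bremmer \cite{Bremmer}, and Atkinson \cite{Atkinson} proved its convergence when the total variation of $\log Z$ is less than $\pi$. Convergence in the time domain was studied by Gray \cite{Gray}. Demanet and Peyr\'e \cite{DP} and Beli, Ignat and Zuazua \cite{BIZ} bound multiple reflections in media of small variation, and \cite{BIZ} shows that the threshold $\pi$ is sharp for dispersive estimates. Gibson \cite{Gibson} gives explicit scattering formulas for piecewise absolutely continuous impedance. Theorem \ref{thm:bv} belongs to this circle of ideas and uses the usual Volterra argument. We know of no earlier result on convergence or divergence of the series when the variation is infinite.

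The Zygmund and log-Lipschitz thresholds are familiar from two other problems: energy growth under a time-dependent speed \cite{CDS,Tarama,GG} and boundary observability \cite{CZ,FZ}. We borrow from that literature the regularization of the coefficient at the scale of the wavelength \cite{CDS}, the second-order correction of \cite{Tarama}, and the use of resonant oscillations in counterexamples \cite{CDS,CZ}. Our problem is different, since \eqref{acoustics} conserves energy and is well posed for every continuous $Z$. What can fail is analyticity of the solution with respect to the medium.

\subsection{The path series}

Use the travel time $y=\int_0^x dx'/c(x')$ as coordinate, with units in which the scattering region is $0\le y\le1$ and $Z=1$ on its left. Put $q=\frac12\log Z$. A \emph{medium} is a real function $q\in C[0,1]$ with $q(0)=0$, extended by constants to $\mathbb R$. The components of
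\[
W=(a,b)=\tfrac12\,(e^{-q}p+e^{q}u,\ e^{-q}p-e^{q}u)
\]
are the right-going and left-going waves, and $p=e^q(a+b)$. For smooth $q$,
\[
a_t+a_y=-q'b,\qquad b_t-b_y=q'a,\qquad a(0,t)=f(t),\qquad b(1,t)=0,
\]
where the incident signal $f$ vanishes for $t<0$. Iteration gives $W_n=(a_n,b_n)$, with $W_0=(f(t-y),0)$ and
\begin{equation}\label{rec}
a_{n+1}(y,t)=-\int_0^y b_n(z,t-y+z)\,dq(z),\qquad
b_{n+1}(y,t)=\int_y^1 a_n(z,t-z+y)\,dq(z).
\end{equation}
The functions $e^qa_{2m}$ and $e^qb_{2m+1}$ are the path integrals $w^2_{2m}$ and $w^1_{2m+1}$ of \cite{GKL}, whose infinitesimal reflection coefficient $r$ satisfies $r\,dx=dq$. The other components vanish. We call $\sum W_n$ the \emph{path series}.

\subsection{Measuring roughness}\label{sec:rough}

Let $\cD_j$ be the set of closed dyadic subintervals of $[0,1]$ of length $2^{-j}$. For $J=[\alpha,\beta]\in\cD_j$, let $\phi_J$ be the tent function of height one on $J$, and let
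\[
d_J=d_J(q)=q\big(\tfrac{\alpha+\beta}2\big)-\tfrac12\big(q(\alpha)+q(\beta)\big).
\]
The Faber--Schauder expansion is $q=q(1)y+\sum_{j\ge0}\sum_{J\in\cD_j}d_J\phi_J$. Stopping before level $j$ gives the piecewise linear interpolant of $q$ with mesh $2^{-j}$. For an interval $I$, let $\mu_j(I)$ be the sum of $|d_J|$ over those $J\in\cD_j$ whose midpoint lies in $I$. This measures the variation that $q$ has in $I$ at the single scale $2^{-j}$.

\begin{definition}
The classes $\cE$ and $\cS$ consist of the media for which, respectively,
\[
\lim_{\delta\to0}\ \limsup_{j\to\infty}\ \sup_{|I|\le\delta}\mu_j(I)=0,
\qquad\qquad
\lim_{\delta\to0}\ \limsup_{j\to\infty}\ \sup_{|I|\le\delta/j}\mu_j(I)=0 .
\]
A linear space of media is \emph{solid} if, whenever it contains $q$, it contains every medium $q^*$ with $q^*(1)=0$ and $|d_J(q^*)|\le|d_J(q)|$ for all $J$.
\end{definition}

Both classes are solid linear spaces, and $\cE\subset\cS$. Media of bounded variation lie in $\cE$, since $|d_J|$ is at most half the variation on $J$. Zygmund media, for which $|d_J|\le C|J|$, also lie in $\cE$. Log-Lipschitz media, for which $|d_J|\le C|J|\log(e/|J|)$, lie in $\cS$.

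\section{The path series in continuous media}

Hats denote Laplace transforms in $t$, with variable $s=\sigma+i\omega$, and $\jap s=|1+s|$. Constants may depend on $q$ unless they are called absolute.

\subsection{Transfer matrices}

Replace $q$ by $\lambda q$ with $\lambda\in\mathbb C$, so that $W_n$ becomes $\lambda^nW_n$. With $S=\diag(1,-1)$ and $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the transformed system is
\begin{equation}\label{ode}
d\hat W=-sS\hat W\,dy-\lambda X\hat W\,dq .
\end{equation}
Since $SX=-XS$, for continuous $q$ of bounded variation this is equivalent to
\begin{equation}\label{odeU}
U'=-sSe^{-2\lambda qX}U,\qquad U=e^{\lambda qX}\hat W .
\end{equation}
For a general medium we take \eqref{odeU} as the meaning of \eqref{ode}. When $\lambda=1$ it is the transform of \eqref{acoustics} in the variables $\frac12(p+u,p-u)$.

For $y\le z$ define $N(y,z)=N(y,z;s,\lambda)$ by $\hat W(y)=e^{s(z-y)}N(y,z)\hat W(z)$. This matrix is entire in $(s,\lambda)$. It depends continuously on $q\in C[0,1]$, locally uniformly in $(s,\lambda)$. At $\lambda=0$ it equals $D(z-y)$, where $D(\ell)=\diag(1,e^{-2s\ell})$. Put
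\[
\psi(y)=(\psi^1,\psi^2)=N(y,1)\begin{pmatrix}1\\0\end{pmatrix},\qquad A(s,\lambda)=\psi^1(0),\qquad G(y,s,\lambda)=\frac{e^{-sy}\psi(y)}{A(s,\lambda)} .
\]
Thus $G$ is the solution of \eqref{ode} with $\hat a(0)=1$ and $\hat b(1)=0$.

For $\sigma\ge0$ we have $\|D\|\le1$, and Duhamel's formula gives the following principle. Suppose that $V'=-(sS+B)V$ on $[y,z]$, except at finitely many points where $V(\cdot-)=(1+B_k)V(\cdot+)$. Then the matrix taking $V(z)$ to $e^{-s(z-y)}V(y)$ differs from $D(z-y)$ by at most
\begin{equation}\label{duhamel}
\exp\Big(\int_y^z\|B\|+\sum_k\|B_k\|\Big)-1 .
\end{equation}
We count changes of variable at the two endpoints among the factors $1+B_k$.

\begin{lemma}\label{lem:basic}
Let $q$ be a medium and $\sigma\ge0$.
\begin{enumerate}
\item[(i)] If $g\in C^1[0,1]$ and $|\lambda|\,\|q-g\|_\infty\le L$, then, with $C_L$ depending only on $L$,
\[
\|N(y,z)-D(z-y)\|\le\exp\big\{C_L|\lambda|\big(\|q-g\|_\infty+\|g'\|_1+|s|\,\|q-g\|_1\big)\big\}-1 .
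\]
\item[(ii)] $|A(s,\lambda)|\ge1$ for real $\lambda$, and $|G(y,s,1)|\le C|s|$ for $\sigma\ge1$.
\item[(iii)] For all complex $s$, $A$ is even in $\lambda$, and $e^{2s}A(s,\lambda)=N_{22}(0,1;-s,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $V=e^{\lambda(q-g)X}\hat W$ satisfies
\begin{equation}\label{odeV}
V'=-\big(sSe^{-2\lambda(q-g)X}+\lambda g'X\big)V,
\end{equation}
so (i) follows from \eqref{duhamel}.

For real $\lambda$, the flux $Q=|\hat a|^2-|\hat b|^2$ satisfies $Q'=-2\sigma|\hat W|^2\le-2\sigma Q$. Taking $\hat W(1)=(1,0)$ gives $e^{2\sigma}|A|^2\ge Q(0)\ge e^{2\sigma}$. Taking $\hat W=G$ gives $2\sigma\int_0^1|G|^2\le1$, and then \eqref{odeU} gives $\sup_y|G|\le C|s|$.

Finally, conjugating \eqref{ode} by $S$ changes the sign of $\lambda$, and conjugating by $X$ changes the sign of $s$. This proves (iii).
\end{proof}

\subsection{Definition of the terms}

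The operator in \eqref{acoustics} is skew-adjoint for the energy inner product, so for $f\in L^2$ there is a unique finite-energy solution. Its Laplace transform is given by the resolvent. It therefore solves \eqref{odeU} on $[0,1]$ with $\lambda=1$, and square integrability on the line gives $\hat a(0)=\hat f$ and $\hat b(1)=0$. Hence
\[
\hat W(y,s)=G(y,s,1)\hat f(s).
\]
Other data are treated by causality.

Let $G_n(y,s)$, $A_n(s)$ and $H_n(s)$ be the Taylor coefficients at $\lambda=0$ of $G$, $A$ and $1/A$. They are entire in $s$, because $A(s,0)=1$. Lemma \ref{lem:basic}(i) with $g=0$ shows that $\|N-D\|\le\frac12$ when $\sigma\ge0$ and $|\lambda|\le1/(C\jap s)$. So all three coefficients are $O((C\jap s)^n)$ for $\sigma\ge0$, and they are Laplace transforms of tempered distributions supported in $t\ge0$.

We define $W_n$ by $\hat W_n=G_n\hat f$. If $q$ has bounded variation, expanding the integral form of \eqref{ode} in powers of $\lambda$ shows that this agrees with \eqref{rec}. For $f\in C_c^\infty(0,\infty)$, dominated convergence shows that $W_n(y,t)$ is continuous in $q\in C[0,1]$. This definition is therefore the only continuous extension of the path integrals to continuous media.

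\subsection{The twice-reflected term}

Define, by integration by parts, the Fourier transform of the reflection coefficient,
\[
\tilde r(\xi)=\int_0^1e^{-2i\xi y}\,dq(y).
\]
We have $A=1+\lambda^2A_2+O(\lambda^4)$. As with the perturbation determinants in \cite{KVZ}, the quadratic term measures a negative Sobolev norm.

\begin{lemma}\label{lem:A2}
For $\sigma>0$,
\begin{equation}\label{poissonA2}
\|q\|_s^2:=\Rea A_2(s)=\frac1{2\pi}\int_{\mathbb R}\frac{\sigma\,|\tilde r(\xi)|^2}{\sigma^2+(\xi-\omega)^2}\,d\xi .
\end{equation}
Thus $\|\cdot\|_s$ is a continuous seminorm on the space of media, and $\|q\|_s^2\le\|q'\|_2^2/(2\sigma)$ for Lipschitz $q$. If $q'$ is supported in an interval $I$, then
\begin{equation}\label{pointwise}
|\tilde r(\omega)|^2\le2(1+\sigma|I|)\,\|q\|_s^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem, $q\mapsto\tilde r/(1+|\xi|)$ is bounded from $C[0,1]$ to $L^2$, so we may take $q$ smooth. Iterating \eqref{ode} gives $A_2=\iint_{y<z}e^{-2s(z-y)}dq(y)\,dq(z)$. Hence
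\[
\Rea A_2=\tfrac12\iint e^{-2\sigma|z-y|}e^{-2i\omega(z-y)}\,dq(y)\,dq(z),
\]
which is \eqref{poissonA2}. The bound for Lipschitz $q$ follows from $\int|\tilde r|^2=\pi\|q'\|_2^2$.

For \eqref{pointwise}, write $\tilde r(\omega)=\int\eta e^{-2i\omega y}dq$ with $\eta=e^{-2\sigma\dist(y,I)}$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
|\tilde r(\omega)|^2\le2\|q\|_s^2\Big(\sigma\|\eta\|_2^2+\frac{\|\eta'\|_2^2}{4\sigma}\Big)=2\|q\|_s^2(\sigma|I|+1).\qedhere
\]
\end{proof}

\section{Convergence}

\subsection{Bounded data}

\begin{theorem}\label{thm:bv}
The path series converges to the solution uniformly on each set $[0,1]\times[0,T]$, for every bounded Borel $f$, if and only if $q$ has bounded variation. In that case, for all $\sigma>0$,
\[
|W_n(y,t)|\le e^{\sigma t}\theta(\sigma)^n\sup|f|,\qquad \theta(\sigma)=\sup_y\int_0^1e^{-\sigma|y-z|}\,|dq(z)| ,
\]
and $\theta(\sigma)\to0$ as $\sigma\to\infty$.
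\end{theorem}

\begin{proof}
The bound follows from \eqref{rec} by induction, and $\theta\to0$ because $|dq|$ has no atoms. For large $\sigma$ we may take Laplace transforms term by term, which gives $\sum G_n\hat f=G(y,s,1)\hat f$.

Conversely, suppose that $b_1(0,\cdot)$ is bounded on $(0,3)$ for each bounded continuous $f$. By the closed graph theorem, $|b_1(0,\frac52)|=|\int f(\frac52-2z)\,dq(z)|\le C\sup|f|$ for $f\in C_c^\infty(0,3)$. So $q'$ is a finite measure.
\end{proof}

\subsection{Finite-energy data and smooth data}

A wave of frequency $2^j$ interacts mainly with the part of the medium at scale $2^{-j}$. The next lemma makes this precise. It is proved in Appendix \ref{app:key}.

\begin{lemma}\label{lem:key}
Let $\sigma\ge0$, $2^j\le|s|<2^{j+1}$, and $I\in\cD_i$ with $0\le i\le j$. Put
\[
o=\osc_Iq,\qquad \nu_j(I)=\sum_{m\ge i}2^{-|m-j|}\mu_m(I).
\]
Suppose that $|\lambda|\osc_Jq\le1$ for every $J\in\cD_j$ contained in $I$. Then, for $[y,z]\subset I$ and an absolute constant $C_0$,
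\[
\|N(y,z)-D(z-y)\|\le\exp\big\{C_0|\lambda|(1+|\lambda|o)(o+\nu_j(I))\big\}-1 .
\]
\end{lemma}

It is enough to have weak scattering on intervals of length about $1/\sigma$.

\begin{lemma}\label{lem:cone}
Let $2^i\le\sigma<2^{i+1}$ with $i\ge0$. Suppose that
\begin{equation}\label{weak}
\|N(y,z)-D(z-y)\|\le\tfrac1{10}\quad\text{whenever }[y,z]\subset I\in\cD_i .
\end{equation}
Then $A(s,\lambda)\ne0$, and $|G(y,s,\lambda)|\le2$ for all $y\in[0,1]$.
\end{lemma}

\begin{proof}
Let $y_k=k2^{-i}$. Suppose that $|\psi^2|\le\frac12|\psi^1|$ at $y_k$, as is the case at $y=1$. By \eqref{weak}, $\psi(y_{k-1})$ is within $\frac18|\psi^1(y_k)|$ of $D(2^{-i})\psi(y_k)$. Hence
\[
|\psi^1(y_{k-1})|\ge\tfrac78|\psi^1(y_k)|,\qquad
|\psi^2(y_{k-1})|\le\big(\tfrac12e^{-2}+\tfrac18\big)|\psi^1(y_k)|\le\tfrac12|\psi^1(y_{k-1})| .
\]
By induction, $|A|\ge(7/8)^k|\psi^1(y_k)|>0$ for every $k$. On $[y_{k-1},y_k]$ we have $|\psi(y)|\le\frac54|\psi^1(y_k)|$ and $e^{-\sigma y}\le e^{1-k}$. So $|G|\le\frac54(8/7)^ke^{1-k}\le2$.
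\end{proof}

We can now prove the main convergence result.

\begin{theorem}\label{thm:main}
Let $\Lambda\ge2$ be arbitrary.
\begin{enumerate}
\item[(a)] If $q\in\cE$, there is $\sigma_0=\sigma_0(q,\Lambda)$ such that, for all $T>0$, $f\in L^2(0,T)$ and $m\ge0$,
\[
\sup_{0\le y\le1}\Big\|W(y,\cdot)-\sum_{n<m}W_n(y,\cdot)\Big\|_{L^2(0,T)}\le4e^{\sigma_0T}\Lambda^{-m}\|f\|_{L^2(0,T)} .
\]
\item[(b)] If $q\in\cS$ and $f\in C_c^\infty(0,\infty)$, then for all $T>0$ and $k,m\ge0$,
\[
\sup_{[0,1]\times[0,T]}\Big|\partial_t^k\Big(W-\sum_{n<m}W_n\Big)\Big|\le C(q,f,T,k,\Lambda)\,\Lambda^{-m}.
\]
For step and $\delta$-function data, the series converges to the solution in the sense of distributions in $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ be the region $\sigma\ge\sigma_0$ in case (a), and the region $\sigma\ge\sigma_0\log(e+|\omega|)$ in case (b). We claim that, for large $\sigma_0$, \eqref{weak} holds for all $s\in\Sigma$ and $|\lambda|\le\Lambda$.

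Fix $\varepsilon>0$, and let $2^i\le\sigma<2^{i+1}$, $2^j\le|s|<2^{j+1}$ and $I\in\cD_i$. As $\sigma_0\to\infty$, we have $i\to\infty$ uniformly in $\Sigma$, and in case (b) also $j2^{-i}\to0$. In particular $\osc_Iq\le\varepsilon$ for large $\sigma_0$.

In case (a), the definition of $\cE$ gives $\mu_m(I)\le\varepsilon$ for all $m\ge i$ once $\sigma_0$ is large. Then $\nu_j(I)\le3\varepsilon$.

In case (b), choose $\delta$ so that $\mu_m(I')\le\varepsilon$ whenever $m$ is large and $|I'|\le\delta/m$. For large $\sigma_0$ we have $|I|\le\delta/j$. Then $I$ is covered by $\lceil m/j\rceil\le1+|m-j|$ intervals of length $\delta/m$, so $\nu_j(I)\le7\varepsilon$.

In both cases the claim follows from Lemma \ref{lem:key} if $\varepsilon$ is small in terms of $\Lambda$. Lemma \ref{lem:cone} and Cauchy's estimate now give $|G_n|\le2\Lambda^{-n}$ on $\Sigma$, and therefore
\begin{equation}\label{remainder}
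\Big|G(y,s,1)-\sum_{n<m}G_n(y,s)\Big|\le4\Lambda^{-m},\qquad s\in\Sigma .
\end{equation}
Part (a) follows from Plancherel's theorem on the line $\sigma=\sigma_0$.

For (b), the function estimated in \eqref{remainder} is holomorphic and polynomially bounded for $\sigma\ge1$, by Lemma \ref{lem:basic}(ii), and $\hat f$ decays faster than any power there. So the contour of the inverse Laplace transform can be moved to $\partial\Sigma$. On this contour $|e^{st}|\le(e+|\omega|)^{\sigma_0T}$, and \eqref{remainder} gives the stated bound. Finally, $W_n(y,T)$ is the response to $\delta$-function data tested against $f(T-\cdot)$. This gives convergence for $\delta$-function data, and integration in $t$ gives it for the step.
\end{proof}

\subsection{Long times}

Since $A(0,\lambda)=\cosh(\lambda q(1))$, the Taylor series of $1/A(0,\lambda)$ diverges at $\lambda=1$ when $|\log Z(x_+)|>\pi$. This is the obstruction at large contrast noted in \cite{GKL}. It can be removed by the classical device of summation by conformal mapping. For $0<\theta<1$ put
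\[
\gamma(z)=\frac{\artanh(\theta^2z)}{\artanh(\theta^2)},\qquad c_{m,n}=\sum_{k<m}[z^k]\,\gamma(z)^n ,
\]
where $[z^k]$ denotes the coefficient of $z^k$. These weights lie in $[0,1]$ and tend to $1$ as $m\to\infty$.

\begin{theorem}\label{thm:long}
Suppose that $\sup_j\mu_j([0,1])<\infty$, as holds for every $q\in\cE$. If $\theta$ is close enough to $1$, then for all $f\in L^2(0,\infty)$ and all $m$,
\[
\sup_{0\le y\le1}\Big\|W(y,\cdot)-\sum_{n<m}c_{m,n}W_n(y,\cdot)\Big\|_{L^2(0,\infty)}\le C\theta^m\|f\|_{L^2(0,\infty)} .
\]
\end{theorem}

\begin{proof}
We have $|\psi|\le C$ for $\sigma\ge0$ and $|\lambda|\le3$. This follows from Lemma \ref{lem:key} with $I=[0,1]$ when $|s|$ is large, and from compactness otherwise. So $\partial_\lambda A$ is bounded for $|\lambda|\le\frac52$. Since $|A|\ge1$ for real $\lambda$, there is $\delta>0$ such that $|A|\ge\frac12$ and $|G|\le C$ on the rectangle $|\Rea\lambda|\le2$, $|\Ima\lambda|\le\delta$, uniformly in $y$ and $\sigma\ge0$.

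For $|z|\le1/\theta$ we have $|\gamma|\le\artanh\theta/\artanh\theta^2$ and $|\Ima\gamma|\le\pi/(4\artanh\theta^2)$. Thus $\gamma$ maps this disc into the rectangle when $\theta$ is near $1$. The $k$th Taylor coefficient of $z\mapsto G(y,s,\gamma(z))$ is then at most $C\theta^k$. The coefficients with $k<m$ add up to $\sum_{n<m}c_{m,n}G_n$, and $\gamma(1)=1$. Plancherel's theorem completes the proof.
\end{proof}

\section{Divergence}

We now use only the transmitted wave, and we assume much less than convergence.

\begin{definition}
Let $t_0>1$. The series is \emph{S-bounded at $t_0$} if $\sup_n|a_n(1,t_0)|<\infty$ for every $f\in C_c^\infty(0,\infty)$. It is \emph{E-bounded at $t_0$} if $\sup_n\|a_n(1,\cdot)\|_{L^2(0,t_0)}<\infty$ for every $f\in L^2(0,\infty)$.
\end{definition}

Let $h_n$ be the distribution with $\hat h_n=H_n$, so that $a_n(1,t)=(h_n*f)(t-1)$. S-boundedness says that $(h_n)$ is bounded on each test function supported in $(-\infty,t_0-1)$. If it fails, the transmitted series for step data and for $\delta$-function data diverges even in the sense of distributions on $(-\infty,t_0)$.

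We use two classical facts of function theory.
\begin{itemize}
\item \emph{The Poisson inequality} \cite[Chapter 6]{Boas}. If $g$ is holomorphic on a closed half-plane and $\log|g(s)|\le C(1+|s|)^{3/4}$ there, then $\log|g|$ is at most the Poisson integral of its boundary values.
\item \emph{Carath\'eodory's inequality.} If $g=\sum_{n\ge1}g_n\lambda^n$ satisfies $\Rea g\le L$ on $|\lambda|\le\varrho$, then $|g_n|\le2L\varrho^{-n}$.
\end{itemize}

\subsection{Consequences of boundedness}

In the next two lemmas the series is S-bounded or E-bounded at $t_0$, and $t_1=(t_0-1)/4$.

\begin{lemma}\label{lem:F}
There are $k\ge0$ and $\chi\in C_c^\infty(\mathbb R)$, equal to $1$ near $[0,t_1]$, such that $F_n=\widehat{\chi h_n}$ satisfies $|F_n(s)|\le C\jap s^k$ for all $n$ and $\sigma\ge0$. In the E-bounded case one can take $k=0$.
\end{lemma}

\begin{proof}
By the Poisson inequality it suffices to treat $s=i\omega$. In the S-bounded case, take $\chi$ supported in $(-\infty,4t_1)$ and apply the Banach--Steinhaus theorem to the test functions supported in the support of $\chi$.

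In the E-bounded case, the closed graph and Banach--Steinhaus theorems give $\|h_n*f\|_{L^2(0,4t_1)}\le C\|f\|_2$. Choose $\eta_1\in C_c^\infty(0,t_1)$ with integral $1$, and $\eta_2\in C_c^\infty(-\infty,4t_1)$ equal to $1$ on $[-1,3t_1]$. Let $\chi(v)=\int\eta_1(t)\eta_2(t+v)\,dt$. Then $F_n(i\omega)$ is the integral of $h_n*(e^{i\omega t}\eta_1)$ against $e^{-i\omega t}\eta_2$, and so is bounded.
\end{proof}

For $|\lambda|\le\frac12$ and $\varrho\le\frac12$, put
\[
F=\sum_n\lambda^nF_n,\qquad E=AF-1=\sum_n\lambda^nE_n,\qquad \Phi_\varrho(s)=\log\max_{|\lambda|\le\varrho}|A(s,\lambda)|\ge0 .
\]
Let $P\Phi_\varrho(s)$ denote the Poisson integral of $\xi\mapsto\Phi_\varrho(i\xi)$ in the right half-plane.

\begin{lemma}\label{lem:E}
Let $0<\varrho''<\varrho'<\varrho\le\frac12$ and $\sigma>0$. The following hold, with $C$ independent of the radii.
\begin{enumerate}
\item[(i)] Each $e^{t_1s}E_n(s)$ is polynomially bounded in the right half-plane.
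\item[(ii)] $|E(s,\lambda)|\le C(\varrho-\varrho')^{-1}\jap s^k\exp\big(P\Phi_\varrho(s)-t_1\sigma\big)$ for $|\lambda|\le\varrho'$.
\item[(iii)] Suppose that $|E(s,\lambda)|\le\frac12$ for all $|\lambda|\le\varrho'$. Then, with $L(s)=\log(C\jap s^k)$,
\[
\Phi_{\varrho''}(s)\le\frac{L(s)}{\varrho'-\varrho''},\qquad \|q\|_s^2\le\frac2{\varrho'^{\,2}}\min\big(L(s),\Phi_{\varrho'}(s)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E_n=\sum_{l\le n}A_{n-l}(F_l-H_l)$. Here $F_l-H_l$ is polynomially bounded for $\sigma\ge0$ and is the transform of a tempered distribution supported in $[t_1,\infty)$. This gives (i).

Cauchy's estimate gives $|E_n(i\xi)|\le C\varrho^{-n}\jap{i\xi}^ke^{\Phi_\varrho(i\xi)}$. Apply the Poisson inequality to $e^{t_1s}E_n$ and sum over $n$ to get (ii).

In (iii), $A(s,\cdot)$ has no zeros in the disc, and $|1/A|\le2|F|\le e^{L(s)}$ there. Harnack's inequality for the nonnegative harmonic function $L(s)+\log|A|$ gives the first bound. Carath\'eodory's inequality for $\pm\log A=\pm\lambda^2A_2+\cdots$ gives the second.
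\end{proof}

\subsection{A necessary condition in every medium}

\begin{theorem}\label{thm:nec}
There is an absolute constant $t_*$ with the following property. If $q$ is any medium whose series is S-bounded at some $t_0\ge t_*$, then
\[
|\tilde r(\omega)|\le C\log(e+|\omega|)\quad(\omega\in\mathbb R),\qquad
\int_{-\Omega}^{\Omega}|\tilde r(\xi)|^2d\xi\le C\Omega\log\Omega\quad(\Omega\ge2).
\]
In particular $q\in H^\beta(0,1)$ for every $\beta<\frac12$.
\end{theorem}

\begin{proof}
At the outset we know only an exponential bound for $A$ in terms of $s$. We improve it in two steps to a polynomial bound.

\emph{Step 1: real $s$.} Lemma \ref{lem:basic}(i) with $g=0$ gives $\Phi_\varrho(i\xi)\le C_1\varrho(1+|\xi|)$. Fix $\varrho_*\le\frac12$ with $C_1\varrho_*\le t_1/2$, and let $\Omega\ge1$. Cauchy's estimate on the circle $|\lambda|=\varrho_*/|1+i\xi/\Omega|$ gives
\[
|E_n(i\xi)|\le C\jap{i\xi}^ke^{t_1\Omega/2}\varrho_*^{-n}|1+i\xi/\Omega|^n .
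\]
By Lemma \ref{lem:E}(i) and the Poisson inequality, $|E_n(\Omega)|\le C(1+\Omega)^ke^{-t_1\Omega/2}(2/\varrho_*)^n$. So $|E(\Omega,\lambda)|\le\frac12$ for $|\lambda|\le\varrho_*/4$ and large $\Omega$. Lemma \ref{lem:E}(iii) gives $\|q\|_\Omega^2\le C\log\Omega$, and \eqref{poissonA2} gives the integral bound in the theorem.

In particular $q'\in H^{-3/4}(\mathbb R)$. The mollification $g$ of $q$ at scale $h\le1$ therefore satisfies $\|q-g\|_2\le Ch^{1/4}$ and $\|g'\|_2\le Ch^{-3/4}$. Taking $h=1/(1+|s|)$ in Lemma \ref{lem:basic}(i), and using part (iii) of that lemma, we find $M$ such that for $|\lambda|\le\frac12$,
\begin{equation}\label{subexp}
\log|A(s,\lambda)|\le M(1+|s|)^{3/4}+2\max(0,-\sigma)\qquad(s\in\mathbb C).
\end{equation}

\emph{Step 2: a polynomial bound.} For $0<\varepsilon\le1$ let $w(\xi)=\log(e+|\xi|)+\varepsilon|\xi|^{3/4}$. Then $w(3\xi)\le3w(\xi)$, and $w(v\xi)\le2v^{3/4}w(\xi)$ for $v\ge1$. So the Poisson integral of $w$ at $s$ is at most $C_2w(|s|)$, with $C_2$ absolute. We take $t_*=1+144C_2$, so that $t_1\ge36C_2$.

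By \eqref{subexp}, $\cN(\varrho)=\sup_\xi\Phi_\varrho(i\xi)/w(\xi)$ is finite. We claim that
\begin{equation}\label{iterate}
\cN(\varrho-2\delta)\le\tfrac14\cN(\varrho)+C/\delta\qquad\big(\tfrac14\le\varrho-2\delta<\varrho\le\tfrac12\big),
\end{equation}
with $C$ independent of $\varepsilon$, $\varrho$ and $\delta$. By \eqref{subexp} we need only consider frequencies $|\omega|\ge\omega_0$, where $\omega_0\ge1$ is large in terms of $M$. For a large constant $B$, put
\[
\sigma_1=\Big(\frac{\cN(\varrho)}{12}+\frac B\delta\Big)w(\omega).
\]
It suffices to prove
\begin{equation}\label{goal}
\Phi_{\varrho-2\delta}(i\omega)\le3\sigma_1+Cw(\omega)/\delta .
\end{equation}
If $\sigma_1>|\omega|$, this follows from \eqref{subexp}. So assume $\sigma_1\le|\omega|$, and consider the line $s=\sigma_1+i\xi$.

On the segment $|\xi-\omega|\le|\omega|$ we have $|s|\le3|\omega|$. Hence
\[
P\Phi_\varrho(s)\le3C_2\,\cN(\varrho)w(\omega)\le t_1\cN(\varrho)w(\omega)/12 .
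\]
For $|\lambda|\le\varrho-\delta$, Lemma \ref{lem:E}(ii) now gives $|E|\le C\delta^{-1}\jap s^k\exp(-t_1Bw(\omega)/\delta)$. This is at most $\frac12$ for a suitable $B$, independent of $\varepsilon$, $\varrho$, $\delta$ and $\omega$. By Lemma \ref{lem:E}(iii), $\Phi_{\varrho-2\delta}(s)\le Cw(\omega)/\delta$ on the segment.

On the rest of the line, \eqref{subexp} gives $\Phi_{1/2}(s)\le M(4|\xi-\omega|)^{3/4}$. This part contributes at most $CM\sigma_1|\omega|^{-1/4}\le\sigma_1$ to the Poisson integral at $i\omega$ for the half-plane $\sigma\le\sigma_1$. By \eqref{subexp}, the Poisson inequality applies to $e^{2s}A(s,\lambda)$ in that half-plane. It gives
\[
\log|A(i\omega,\lambda)|\le2\sigma_1+Cw(\omega)/\delta+\sigma_1\qquad(|\lambda|\le\varrho-2\delta).
\]
This proves \eqref{goal} and hence \eqref{iterate}.

With $\varrho_n=\frac12-2^{-n-2}$, \eqref{iterate} reads $\cN(\varrho_n)\le\frac14\cN(\varrho_{n+1})+C2^n$. So $\cN(\frac14)\le4^{-n}\cN(\frac12)+2C$. Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain $\Phi_{1/4}(i\xi)\le C\log(e+|\xi|)$.

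\emph{Step 3: conclusion.} We now have $P\Phi_{1/4}(s)\le C\log(e+|s|)$. Take $s=B'\log(e+|\omega|)+i\omega$ with $B'$ large. By Lemma \ref{lem:E}(ii), $|E|\le\frac12$ for $|\lambda|\le\frac18$. By Lemma \ref{lem:E}(iii), $\|q\|_s^2\le C\log(e+|\omega|)$. Then \eqref{pointwise} with $I=[0,1]$ gives $|\tilde r(\omega)|^2\le C\log^2(e+|\omega|)$.
\end{proof}

\subsection{Maximality of the two classes}

\begin{theorem}\label{thm:max}
Let $q$ be a medium outside $\cS$ (respectively $\cE$). There is a medium $q^*$, with $q^*(1)=0$ and $|d_J(q^*)|\le C|d_J(q)|$ for all $J$, whose series is not S-bounded (respectively not E-bounded) at any $t_0>1$.

Consequently, on a solid space of media, the series converges for all smooth data if and only if the space is contained in $\cS$. It converges in $L^2$ on bounded time intervals for all finite-energy data if and only if the space is contained in $\cE$.
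\end{theorem}

\begin{proof}
There are $c>0$, increasing levels $j_n$ and intervals $I_n$ with $\mu_{j_n}(I_n)\ge c$, such that $j_n|I_n|\to0$ (respectively $|I_n|\to0$). Let $M\ge8$ be an absolute constant, fixed below. Put
\[
q_n=\frac M{\mu_{j_n}(I_n)}\sum_J|d_J(q)|\,\phi_J ,
\]
where $J$ runs over the intervals of $\cD_{j_n}$ with midpoint in $I_n$. Since $q$ is uniformly continuous, $\|q_n\|_\infty\to0$. The support of $q_n$ lies in an interval of length $\ell_n=|I_n|+2^{-j_n}$.

Let $\omega_n=\pi2^{j_n}$, $\sigma_n=1/\ell_n$ and $s_n=\sigma_n+i\omega_n$. Then $\sigma_n\to\infty$, and in the first case $\sigma_n/\log|s_n|\to\infty$. All the tents reflect in phase at frequency $\omega_n$, because
\[
\int e^{-2i\omega_ny}\,d\phi_J=\frac4{\pi i}\qquad(J\in\cD_{j_n}).
\]
So \eqref{pointwise} gives $\|q_n\|_{s_n}\ge2M/\pi$.

Pass to a subsequence along which
\[
\sum_n\|q_n\|_\infty\le1,\qquad \Big\|\sum_{l\ne n}q_l\Big\|_{s_n}\le1\quad\text{for all }n.
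\]
This can be done inductively by Lemma \ref{lem:A2}. The terms already chosen are Lipschitz, so their seminorm at $s_n$ tends to zero as $n\to\infty$. The later terms can be taken as small as we like in the uniform norm. The medium $q^*=\sum q_n$ satisfies $|d_J(q^*)|\le(M/c)|d_J(q)|$ and
\[
\|q^*\|_{s_n}^2\ge(2M/\pi-1)^2\ge M^2/4 .
\]

For this medium $0\le q^*\le1$, and $\mu_j([0,1])\le M$ for every $j$. Apply Lemma \ref{lem:key} with $I=[0,1]$ when $|s|\ge1$, and Lemma \ref{lem:basic}(i) with $g=0$ when $|s|\le1$. This gives $\Phi_{1/2}(s)\le C_3M$ for $\sigma\ge0$, with $C_3$ absolute.

Suppose that the series of $q^*$ were S-bounded (respectively E-bounded) at some $t_0>1$. Lemma \ref{lem:E}(ii) would give $|E(s_n,\lambda)|\le C\jap{s_n}^ke^{-t_1\sigma_n}$ for $|\lambda|\le\frac14$. This tends to zero in both cases, since $k=0$ in the second. By Lemma \ref{lem:E}(iii), $M^2/4\le32C_3M$. Choosing $M>128C_3$ gives a contradiction.

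The last two assertions follow from the first and Theorem \ref{thm:main}.
\end{proof}

\section{Examples}

In this section, convergence is meant on the whole medium and on every bounded time interval. For lacunary media, the necessary and sufficient conditions coincide.

\begin{corollary}\label{cor:lac}
Let $q(y)=\sum_{j\ge1}c_j\sin(2\pi2^jy)$, with $c_j$ real and $\sum|c_j|<\infty$. The series converges for all smooth data if and only if $c_j=O(j2^{-j})$. It converges in $L^2$ for all finite-energy data if and only if $c_j=O(2^{-j})$.
\end{corollary}

\begin{proof}
For $J\in\cD_j$ we have $|d_J|\le C\sum_m|c_m|\min(1,4^{m-j})$. So the two conditions imply $q\in\cS$ and $q\in\cE$ respectively, and Theorem \ref{thm:main} applies.

Conversely, $\tilde r(\pi2^j)=\pi2^jc_j$, so Theorem \ref{thm:nec} settles the smooth case. In the finite-energy case, $f\mapsto b_1(0,\cdot)$ is bounded on $L^2(0,3)$ by the closed graph theorem. It sends $e^{i\omega t}$ to a function equal to $\tilde r(\omega)e^{i\omega t}$ on $(2,3)$. Hence $\tilde r$ is bounded.
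\end{proof}

Thus the series converges in energy for the Weierstrass medium $c_j=2^{-j}$. The choice $c_j=j2^{-j}$ shows that the logarithm in the pointwise bound of Theorem \ref{thm:nec} cannot be improved. For $c_j=\varepsilon j^22^{-j}$ the impedance is H\"older continuous of every order below one, yet the step response series diverges as a series of distributions, however small $\varepsilon>0$ is.

\begin{corollary}
Let $\varpi$ be a concave modulus of continuity. The series converges for smooth data in every medium with $|q(y)-q(z)|\le\varpi(|y-z|)$ if and only if $\varpi(h)=O(h\log(1/h))$ as $h\to0$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main}(b). If the condition fails, choose increasing $j_n$ with $\varpi(2^{-j_n})\ge4^nj_n2^{-j_n}$. In Corollary \ref{cor:lac} take $c_{j_n}=2^{-n}\varpi(2^{-j_n})/(2\pi)$ for $n\ge1$, and all other $c_j$ equal to zero. By concavity, $\varpi(2^{-j})\min(2,2\pi2^jh)\le2\pi\varpi(h)$. So $q$ has modulus $\varpi$, while $c_j\ne O(j2^{-j})$.
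\end{proof}

The last example shows that cancellation can produce convergence far outside $\cS$. It is proved in Appendix \ref{app:bm}.

\begin{theorem}\label{thm:bm}
If $q$ is a Brownian path on $[0,1]$, then almost surely the conclusions of Theorem \ref{thm:main}(b) hold.
\end{theorem}

A Brownian path almost surely lies outside $H^{1/2}(0,1)$, so the Sobolev exponent in Theorem \ref{thm:nec} is optimal. It also lies outside $\cS$: its $\mu_j([0,1])$ is of order $2^{j/2}$, whereas $\mu_j([0,1])=O(j)$ in $\cS$. A related effect of cancellation near the exponent $\frac12$, for energy growth under a time-dependent speed, appears in \cite{GG}.

\section{Conclusions}

The path series does not need a differentiable impedance, but it needs more than continuity. For bounded data, bounded variation is necessary and sufficient. For finite-energy data and smooth data, $\cE$ and $\cS$ are the largest solid spaces in which the series converges. In each case the convergence is faster than any geometric rate, and the sound speed need only be measurable.

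We have not characterized convergence in a single arbitrary medium for the last two kinds of data. Theorems \ref{thm:main} and \ref{thm:nec} decide the question for smooth data in lacunary media, but Theorem \ref{thm:bm} shows that membership in $\cS$ is not necessary in general. We have also made no attempt to optimize $t_*$, and we have not treated jumps in the impedance.

\appendix

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

Let $h=2^{-j}$, let $g$ be the piecewise linear interpolant of $q$ with mesh $h$, and let $v=q-g$. Put $\kappa=\lambda g'/(2s)$, which is constant on each cell $J\in\cD_j$. Since $|s|h\ge1$, both $|\kappa|$ and $|\lambda v|$ are at most $|\lambda|\osc_Jq\le\min(1,|\lambda|o)$ on each cell $J\subset I$.

Define $V=e^{\kappa SX}e^{\lambda vX}\hat W$. By \eqref{odeV}, inside each cell,
\[
V'=-s\,e^{\kappa SX}\big(Se^{-2\lambda vX}+2\kappa X\big)e^{-\kappa SX}V .
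\]
The commutator of $SX$ with $S$ is $-2X$, so the terms linear in $\kappa$ cancel. Thus $V'=-(sS+B)V$ with
\[
\|B\|\le C|s|\big(|\kappa|^2+|\lambda v|\big)\le C\big(|\lambda|^2h|g'|^2+|\lambda|h^{-1}|v|\big).
\]
All constants in this proof are absolute.

At a node, $V$ is multiplied by $e^{(\kappa_--\kappa_+)SX}$, which differs from the identity by at most $C|\lambda|h|g'_--g'_+|$. At $y$ and $z$, the change between $V$ and $\hat W$ differs from the identity by at most $C|\lambda|o$. So the exponent in \eqref{duhamel} is at most
\begin{equation}\label{exponent}
C|\lambda|\Big(o+h\operatorname{Var}(g')+h^{-1}\int_I|v|\Big)+C|\lambda|^2h\int_I|g'|^2 ,
\end{equation}
where the variation is taken over the interior of $I$.

On $I$, the function $g$ is the chord of $q$ plus the terms $d_J\phi_J$ with $J\subset I$ of levels $i\le m<j$. The function $v$ is the sum of such terms of levels $m\ge j$. We have
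\[
\operatorname{Var}(\phi_J')=8/|J|,\qquad \int\phi_J=|J|/2,\qquad \int|\phi_J'|^2=4/|J| .
\]
The functions $\phi_J'$ are orthogonal to one another and to constants, and $|d_J|\le o$. Hence
\begin{align*}
h\operatorname{Var}(g')&\le8\sum_{i\le m<j}2^{m-j}\mu_m(I),\\
h^{-1}\int_I|v|&\le\frac12\sum_{m\ge j}2^{j-m}\mu_m(I),\\
h\int_I|g'|^2&\le o^2+4o\sum_{i\le m<j}2^{m-j}\mu_m(I).
\end{align*}
So \eqref{exponent} is at most $C_0|\lambda|(1+|\lambda|o)(o+\nu_j(I))$. \qed

\section{Proof of Theorem \ref{thm:bm}}\label{app:bm}

Fix an integer $\Lambda\ge2$. By the proof of Theorem \ref{thm:main}(b), it suffices to show that, almost surely, \eqref{weak} holds for $|\lambda|\le\Lambda$ throughout some region $\sigma\ge\sigma_0\log(e+|\omega|)$.

Let $\ell=2^{-i}$ and $I=[y_0,y_0+\ell]\in\cD_i$. Let $\Psi$ be the fundamental matrix of \eqref{ode} with $\Psi(y_0)=1$, and put $Y=e^{s(y-y_0)S}\Psi$. By \eqref{odeU}, $\Psi$ is $e^{-\lambda qX}$ times an adapted $C^1$ process. It\^o's formula gives
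\[
dY=\tfrac12\lambda^2Y\,dy-\lambda\,e^{s(y-y_0)S}Xe^{-s(y-y_0)S}\,Y\,dq .
\]
Suppose $|\sigma|\ell\le4$ and $|\lambda|\le2\Lambda$, so that the coefficients are bounded independently of $\omega$. Let $Y^*(s,\lambda)=\sup_{y\in I}\|Y(y)-1\|$. It has finite moments of all orders, since the equation is linear.

For a continuous martingale and $p\ge2$, the $L^p$ norm of the maximum is at most $C\sqrt p$ times the $L^p$ norm of the square root of the quadratic variation \cite{Davis}. Hence
\[
\|Y^*\|_{L^p}\le C\big(\Lambda^2\ell+\Lambda\sqrt{p\ell}\,\big)\big(1+\|Y^*\|_{L^p}\big).
\]
Given $\varepsilon>0$, there is therefore $c=c(\varepsilon,\Lambda)>0$ such that $\|Y^*\|_{L^p}\le\varepsilon/e$ for $p=c2^i$ and all large $i$.

The function $(Y^*)^p$ is subharmonic in each of $s$ and $\lambda$. So its maximum over $|s-s_0|\le1$, $|\lambda|\le\Lambda$ is at most a constant times its integral over $|s-s_0|\le2$, $|\lambda|\le2\Lambda$. If $2^i\le\Rea s_0\le2^{i+1}$, Markov's inequality shows that $Y^*$ exceeds $\varepsilon$ somewhere on the smaller set with probability at most $C\exp(-c2^i)$.

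The part of the region $\sigma\ge\sigma_0\log(e+|\omega|)$ with $2^i\le\sigma<2^{i+1}$ is covered by $C2^i\exp(2^{i+1}/\sigma_0)$ such discs in $s$, and there are $2^i$ intervals $I$. If $\sigma_0\ge4/c$, the total probabilities are summable in $i$. By the Borel--Cantelli lemma, almost surely $Y^*\le\varepsilon$ for all these $s$, $\lambda$ and $I$ once $i$ is large.

Finally,
\[
N(y,z)=e^{-s(z-y)}\,e^{-s(y-y_0)S}\,Y(y)Y(z)^{-1}\,e^{s(z-y_0)S},
\]
and $\sigma\ell<2$, so $\|N(y,z)-D(z-y)\|\le C\varepsilon$. Taking $\varepsilon$ small, and increasing $\sigma_0$ to exclude the finitely many exceptional $i$, gives \eqref{weak}. \qed

\end{document}
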